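\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{Long shared haplotypes determine the spatial history of a population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population in a continuous habitat whose dispersal, directional gene flow and density are arbitrary smooth functions of space and time. We ask what can be learned about them from the expected numbers of long shared haplotypes, as given by the Wright--Mal\'ecot formula. We prove that sharing among present-day individuals from one arbitrarily small region, for segment lengths in an arbitrarily short interval, determines the habitat and its entire demographic history up to a time-dependent change of spatial coordinates, and determines nothing more. For isotropic dispersal in the plane, with the usual relations between drift, dispersal and density, this ambiguity disappears: the range, the dispersal surface and the density surface are identifiable at every past time. We also prove identifiability on $\R^2$ for measurable landscapes, with arbitrary interfaces, when dispersal changes abruptly at unknown times.

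\textbf{Keywords:} population genetics, identity by descent, identifiability, isolation by distance, inverse problems, unique continuation.
\end{abstract}

\section{Introduction}

Individuals who live close to each other tend to have more recent common ancestors than individuals who live far apart. Spatial population genetics tries to read this pattern backwards, to learn where the ancestors of a sample lived, how many they were and how they moved \cite{BR}. Long segments of genome shared identical by descent (IBD segments) are well suited to this task, because their length indicates the age of the ancestor who transmitted them \cite{BEKV,RC}.

Methods based on IBD segments have been fitted to increasingly rich models. Ringbauer, Coop and Barton \cite{RCB} treated a homogeneous habitat with a changing density. Forien, Ringbauer and Coop \cite{FRC} derived a Wright--Mal\'ecot formula for two half-planes with different dispersal rates and densities, and recovered these parameters from simulations. They proposed extensions to curved interfaces, several regions, bounded habitats, and dispersal patterns which change over time. The method MAPS \cite{MAPS} fits whole surfaces of dispersal and density, and uses different length classes to explore different periods.

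These methods rely on different histories predicting different data, which is not automatic. The allele frequency spectrum does not determine the size history of a panmictic population \cite{MFP}, although it does so within restricted classes \cite{BS}. The coalescence time distribution of one pair of genes in a structured population can be reproduced by size changes alone \cite{Mazet}. For asymmetric migration on a graph, the inversion of mean coalescence times is discussed in \cite{LR}. In a continuous habitat, most of the range is never sampled, and nobody is sampled at the times one wants to learn about. We know of no published identifiability theorem for IBD sharing in this setting.

Here, we determine exactly which smooth histories predict the same IBD sharing in a given open region $U$. Two histories do so if and only if one is obtained from the other by a time-dependent change of coordinates which fixes $U$ at the present time (Theorem~\ref{thm:main}). The habitat is unknown, dispersal can be anisotropic and irreversible, and no analyticity is assumed in space or in time. For isotropic planar models of the kind used in \cite{FRC,MAPS}, we then show that the change of coordinates is the identity, even if the boundary of the range moves (Theorem~\ref{thm:plane}). Finally, Theorem~\ref{thm:rough} covers discontinuous landscapes, including that of \cite{FRC} and its versions with any number of interfaces of any shape.

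The main step is the following. The rate of coalescence at time $t$ is an inner product between the distributions of two lineages. Two histories with the same data are therefore related, at each time, by an orthogonal operator $W_t$. Differentiating in time shows that $W_t$ conjugates the symmetric parts of the two generators. These parts cancel in the evolution of $W_t$, which is thus driven by the antisymmetric parts. Since the latter are first order operators, $W_t$ acts locally by moving points.

To pass from this local statement to a global one, we use the boundary control method of Belishev and Kurylev \cite{BK,KKL}, which rests on Tataru's unique continuation theorem \cite{Tataru}. Our version of this step follows the idea of representing points by distance operators \cite{BD}. That method recovers time-independent operators from spectral data; for related results with correlations or passive measurements, also for time-independent operators, see \cite{HLOS,FK}. For discontinuous landscapes we use instead the solution of Calder\'on's problem by Astala and P\"aiv\"arinta \cite{AP}.

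Section~\ref{sec:model} describes the model and states the three theorems. Section~\ref{sec:inference} draws consequences for inference, and Section~\ref{sec:discussion} discusses the limits of the results. The main proofs are in the appendices.

\section{Model and theoretical results}\label{sec:model}

\subsection{Model and main assumptions}

Time is counted backwards from the present, and all functions are real-valued unless stated otherwise.

\begin{definition}\label{def:history}
A \emph{history} $(M,a,b,\mu)$ consists of a compact connected smooth manifold $M$ of dimension at least two, with possibly empty boundary (the habitat), and, for $t\geq0$,
\begin{itemize}
\item a positive definite symmetric form $a_t$ on covectors (the dispersal covariance),
\item a vector field $b_t$ (the directional gene flow), not necessarily tangent to $\partial M$,
\item a measure $\mu_t$ with a positive density (the effective population).
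\end{itemize}
All three are assumed smooth on $[0,\infty)\times M$.
\end{definition}

An ancestral lineage $(X_t,t\ge0)$ is the diffusion on $M$ with generator
\begin{equation}\label{eq:generator}
\cL_t\zeta=\tfrac12\dv_{\mu_t}(a_t\,d\zeta)+b_t\zeta ,
\end{equation}
reflected at $\partial M$ in the direction which is normal for the metric $a_t^{-1}$. Here $b_t\zeta$ is the derivative of $\zeta$ along $b_t$. Every smooth non-degenerate diffusion operator has this form.

Individuals are sampled at time $0$ in a non-empty open subset $U$ of the interior $M^\circ$. Let $\cS(U)$ be the space of signed measures with a smooth density compactly supported in $U$. If $X_0$ has law $\phi\in\cS(U)$, we write the law of $X_t$ as $\nu^\phi_t=\rho^\phi_t\mu_t$. It is characterised by
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int_M\zeta\,d\nu^\phi_t=\int_M\Big(-\tfrac12a_t(d\rho^\phi_t,d\zeta)+\rho^\phi_t\,b_t\zeta\Big)d\mu_t,\qquad\zeta\in H^1(M).
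\end{equation}
We extend this notation to all $\phi\in\cS(U)$ by linearity.

\subsection{Segments of identity by descent}

The \emph{coalescence density} of two lineages sampled from $\phi$ and $\psi$ is
\begin{equation}\label{eq:f}
f_t(\phi,\psi):=\int_M\rho^\phi_t\rho^\psi_t\,d\mu_t=\int_M\frac{v_t^\phi(x)\,v_t^\psi(x)}{\cN(t,x)}\,dx ,
\end{equation}
where $\mu_t=\cN(t,x)dx$ and $\nu^\phi_t=v^\phi_t(x)dx$, for any smooth positive reference measure $dx$. The Wright--Mal\'ecot formula for the probability that a given interval of $L$ Morgans lies in an IBD segment is
\begin{equation}\label{eq:WM}
p_L(\phi,\psi):=\int_0^\infty e^{-2Lt}f_t(\phi,\psi)\,dt .
\end{equation}
On a chromosome of length $G$, the expected number of segments longer than $L$ is $p_L-(G-L)\partial_Lp_L$, see \cite{FRC}. The expected number of segments per unit of length is thus
\begin{equation*}
\Lambda_L(\phi,\psi):=\partial_L^2\big[(G-L)\,p_L(\phi,\psi)\big].
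\end{equation*}

Formula \eqref{eq:WM} is the large-density approximation on which the likelihoods of \cite{RCB,FRC} are built. In \cite{FRC} it is obtained, for two half-planes, as a limit of a spatial $\Lambda$-Fleming--Viot process. We take it as the definition of the model and study its inversion.

Fix a non-empty open interval $J\subset(0,G)$. When we speak of IBD sharing, we assume that \eqref{eq:WM} converges for $L\in J$. We compare two histories whose habitats contain the same sampling region $U$, and mark the objects attached to the second by a tilde. They have \emph{the same IBD sharing in $U$} if $\Lambda_L(\phi,\psi)=\wt\Lambda_L(\phi,\psi)$ for all $L\in J$ and all probability measures $\phi,\psi\in\cS(U)$.

\begin{lemma}\label{lem:laplace}
Two histories have the same IBD sharing in $U$ if and only if, for all $\phi,\psi\in\cS(U)$, $f_t(\phi,\psi)=\wt f_t(\phi,\psi)$ for almost every $t$.
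\end{lemma}

\begin{proof}
Suppose that the sharing is the same. The function $L\mapsto p_L-\wt p_L$ is analytic on $(\inf J,\infty)$ and tends to zero at infinity. Its product with $G-L$ is affine on $J$, hence on the whole half-line, and vanishes at $L=G$. So $p_L-\wt p_L$ is constant, and therefore zero. We conclude by uniqueness of Laplace transforms and bilinearity. The converse is clear.
\end{proof}

For smooth histories $f_t$ is continuous in $t$, so the equality then holds for every $t\geq0$.

\subsection{Identifiability up to a change of frame}

\begin{definition}
A \emph{change of frame} between two histories, on an interval of times, is a family of diffeomorphisms $\Phi_t:M\to\wt M$, smooth in $(t,x)$, such that
\begin{equation}\label{eq:frame}
\wt a_t\circ\Phi_t=d\Phi_t\,a_t\,d\Phi_t^{\top},\qquad
\wt\mu_t=\mu_t\circ\Phi_t^{-1},\qquad
\wt b_t\circ\Phi_t=d\Phi_t\,b_t+\partial_t\Phi_t .
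\end{equation}
\end{definition}

In words, the ancestor who lived at $x$ at time $t$ in the first history is said to have lived at $\Phi_t(x)$ in the second, and $\Phi_t(X_t)$ is a lineage of the second history. Such a relabelling leaves the genealogy untouched. Our main result says that it is the only ambiguity.

\begin{theorem}\label{thm:main}
For two histories and $T>0$, the following are equivalent.
\begin{enumerate}
\item[i)] $f_t(\phi,\psi)=\wt f_t(\phi,\psi)$ for all $\phi,\psi\in\cS(U)$ and $t\in[0,T]$.
\item[ii)] There is a change of frame $(\Phi_t,0\le t\le T)$ such that $\Phi_0$ is the identity on $U$.
\end{enumerate}
This change of frame is unique. In particular, the two histories have the same IBD sharing in $U$ if and only if such a change of frame exists on $[0,\infty)$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}.

\subsection{Isotropic dispersal in the plane}

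In applications, dispersal is usually taken to be isotropic, and the drift of lineages is dictated by the other parameters. Fix $\alpha,\beta\in\R$. An \emph{isotropic history of type $(\alpha,\beta)$} consists of ranges $M_t\subset\R^2$ and of positive functions $\sigma(t,x)$ and $\cN(t,x)$, smooth on $\{t\geq0,\ x\in M_t\}$. We assume that $M_t$ is the image of a fixed compact connected surface with boundary under a smooth family of embeddings. The population is $\cN(t,x)dx$, and lineages are normally reflected in $M_t$, with generator
\begin{equation}\label{eq:iso}
\cL_t=\frac{\sigma^2}{2}\Big(\Delta+\nabla\log\big(\cN^{\alpha}\sigma^{2\beta}\big)\cdot\nabla\Big).
\end{equation}
Pulling back by the embeddings gives a history in the sense of Definition~\ref{def:history}. Type $(0,1)$ gives $\frac12\nabla\cdot(\sigma^2\nabla)$, the generator associated with symmetric migration, as in \cite{FRC,MAPS}. In type $(1,1)$, $\cL_t$ is symmetric with respect to the population, and in type $(0,0)$ there is no drift.

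\begin{theorem}\label{thm:plane}
If two isotropic histories of the same type have the same IBD sharing in a non-empty open set $U\subset M_0^\circ\cap\wt M_0^\circ$, then
\[
M_t=\wt M_t,\qquad\sigma(t,\cdot)=\wt\sigma(t,\cdot),\qquad\cN(t,\cdot)=\wt\cN(t,\cdot)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:plane}.

\subsection{Sharp interfaces and abrupt changes}

We now take $\R^2$ as the habitat and drop all smoothness. A \emph{rough history} is given by times $0=t_0<t_1<\cdots$ tending to infinity, by positive measurable functions $\sigma_k$ on $\R^2$ with $\sigma_k$ and $1/\sigma_k$ bounded, and by a measurable function $\cN:(0,\infty)\times\R^2\to(0,\infty)$ such that
\begin{equation}\label{eq:contrast}
\sup_{0<t\le T}\ \sup_{x,y\in\R^2}\frac{\cN(t,x)}{\cN(t,y)}<\infty\qquad\text{for all }T>0 .
\end{equation}
For $t\in[t_k,t_{k+1})$ we set $\sigma(t,\cdot)=\sigma_k$, and lineages move with the self-adjoint generator $\frac12\nabla\cdot(\sigma_k^2\nabla)$. IBD sharing is again defined through \eqref{eq:f} and \eqref{eq:WM}, and Lemma~\ref{lem:laplace} still applies. When $\sigma$ takes one value on each half-plane, the lineages are the skew diffusions of \cite{FRC}. The densities $\cN_\pm t^{-\gamma}$ fitted there satisfy \eqref{eq:contrast}.

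\begin{theorem}\label{thm:rough}
If two rough histories, with possibly different times $t_k$, have the same IBD sharing in a non-empty open set $U\subset\R^2$, then $\sigma=\wt\sigma$ and $\cN=\wt\cN$ almost everywhere on $(0,\infty)\times\R^2$.
\end{theorem}

This is proved in Appendix~\ref{app:rough}, independently of the other two theorems.

\section{Consequences for inference}\label{sec:inference}

We return to the histories of Definition~\ref{def:history}. The three statements below are proved in Appendix~\ref{app:cor}. The first shows that the confounding of structure and size described in \cite{Mazet} disappears once sampling locations vary over an open set.

\begin{corollary}\label{cor:size}
For every history and every $t>0$, the total effective population size is given by
\[
\frac1{\mu_t(M)}=\inf\big\{f_t(\phi,\phi):\phi\in\cS(U),\ \phi(U)=1\big\}.
\]
\end{corollary}

The infimum is over signed measures, that is, over contrasts between sampling locations. In the other direction, some structural assumption such as \eqref{eq:iso} is needed before the data can say anything about the direction of gene flow or the location of past populations.

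\begin{corollary}\label{cor:negative}
Let $(M,a,b,\mu)$ be a history and take $U=M^\circ$.
\begin{enumerate}
\item[i)] If $b$ is tangent to $\partial M$, there is a history on $M$ with the same IBD sharing and $\wt b=0$.
\item[ii)] Let $(\wt\mu_t,t\geq0)$ be any smooth family of populations on $M$ with $\wt\mu_0=\mu_0$ and $\wt\mu_t(M)=\mu_t(M)$. Then some history $(M,\wt a,\wt b,\wt\mu)$ has the same IBD sharing.
\end{enumerate}
\end{corollary}

Ancient genomes supply the missing information. For an individual who lived at $x$ at time $s>0$, the coalescence density with a present-day lineage is
\[
f_t(\phi;s,x):=\mathbb E\big[\rho^\phi_t(X_t)\mid X_s=x\big],\qquad t\ge s .
\]

\begin{corollary}\label{cor:ancient}
Suppose that two histories have the same IBD sharing in $U$, and let $\Phi$ be the change of frame between them. Let $s>0$, $x\in M^\circ$ and $\wt x\in\wt M^\circ$. Then $f_t(\phi;s,x)=\wt f_t(\phi;s,\wt x)$ for all $t\geq s$ and $\phi\in\cS(U)$ if and only if $\wt x=\Phi_s(x)$.
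\end{corollary}

Comparing a dated and located ancient genome with the present-day sample thus fixes the frame at one point of space-time, and imposes no other constraint. Taking the two histories equal, we also see that these comparisons determine where a dated ancient individual lived, once the history is known.

\section{Discussion}\label{sec:discussion}

The results separate two possible reasons for an inference method to fail. With unrestricted anisotropy and drift, very different maps of the past predict the same present-day sharing, and the choice between them is made by the parametrisation or the prior. In the classes of Theorems~\ref{thm:plane} and~\ref{thm:rough} this cannot happen. Unsampled regions, unknown interfaces and past changes never compensate each other exactly, so these features are legitimate targets for extensions of the method of \cite{FRC}.

These are statements about exact expectations under \eqref{eq:WM}. We do not derive that formula from an individual-based model in the present generality, and we prove no rate of estimation. The proofs use Laplace inversion and unique continuation, both of which are unstable. We therefore expect the resolution to deteriorate quickly with age and with distance from the sample, so that regularisation remains necessary in practice. Quantifying this loss is a natural next problem. Another is to treat sharp interfaces which move continuously, a case covered by none of our theorems.

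\appendix

\section{Identifiability up to a change of frame}\label{app:main}

If ii) holds in Theorem~\ref{thm:main}, a change of variables in \eqref{eq:weak} gives $\wt\rho^\phi_t\circ\Phi_t=\rho^\phi_t$, and i) follows. We now prepare the proof of the converse.

Fix smooth positive measures $dx$ on $M$ and $d\wt x$ on $\wt M$, and write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of either $L^2$ space. A diffeomorphism $\Psi:O\to\wt O$ between open sets induces an orthogonal operator $\Psi_*:L^2(O)\to L^2(\wt O)$, which is composition with $\Psi^{-1}$ followed by multiplication by the square root of the Jacobian of $\Psi^{-1}$. We regard $L^2(O)$ as a subspace of $L^2(M)$. Set
\[
n_t:=\sqrt{\cN(t,\cdot)},\qquad w^\phi_t:=n_t\rho^\phi_t ,
\]
so that
\begin{equation}\label{eq:gram}
f_t(\phi,\psi)=\ip{w^\phi_t}{w^\psi_t},\qquad\ip{w^\phi_t}{n_t}=\phi(U).
\end{equation}
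Using the time-dependent test function $z/n_t$ in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:w}
\frac d{dt}\ip{w_t}z=-h_t(w_t,z)+k_t(w_t,z),\qquad z\in H^1(M),
\end{equation}
where $h_t$ is symmetric and $k_t$ is antisymmetric:
\begin{align*}
h_t(w,z)&=\frac12\int_M\Big[a_t\Big(d\frac w{n_t},d\frac z{n_t}\Big)-b_t\Big(\frac{wz}{n_t^2}\Big)\Big]d\mu_t+\int_M\frac{\partial_tn_t}{n_t}\,wz\,dx,\\
k_t(w,z)&=\frac12\int_M(w\,b_tz-z\,b_tw)\,dx .
\end{align*}
For $C$ large, $h_t+C\ip\cdot\cdot$ is an equivalent inner product on $H^1(M)$. Let $H_t$ be the self-adjoint operator associated with $h_t$, and let $g_t:=2a_t^{-1}$. Identify $L^2(dx)$ with $L^2(\vol_{g_t})$ through multiplication by a positive function, and integrate the first order terms of $h_t$ by parts. Then $H_t$ becomes $-\Delta_{g_t}$ plus a smooth potential, with a smooth Robin boundary condition. We also set
\[
K_tz:=-b_tz-\tfrac12(\dv_{dx}b_t)\,z ,
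\]
so that $k_t(z,w)=-k_t(w,z)=\ip{K_tz}w$ for $z\in C_c^\infty(M^\circ)$ and $w\in H^1(M)$. Let $R_{t,s}$ be the flow of $b$ from time $s$ to time $t$. Then $z_t=(R_{t,s})_*z$ solves $\partial_tz_t=K_tz_t$ as long as its support stays in $M^\circ$.

Let $P_{t,s}$, $s\le t$, be the propagator of \eqref{eq:w}. We use the following standard properties of parabolic equations with smooth coefficients and Robin conditions. The operators $P_{t,s}$ are bounded on each of $L^2(M)$, $H^1(M)$ and $C(M)$, locally uniformly in $(s,t)$, and are strongly continuous on $L^2(M)$. Solutions are smooth on $(s,\infty)\times M$, and $P_{t,s}:L^2(M)\to C^\infty(M)$ is continuous for $t>s$.

\begin{lemma}\label{lem:dense}
For every $t>0$, the space $\cD_t:=\{w^\phi_t:\phi\in\cS(U)\}$ is dense in $L^2(M)$ and in $H^1(M)$.
\end{lemma}

Assume from now on that i) holds. By \eqref{eq:gram} and Lemma~\ref{lem:dense}, for $0<t\le T$ there is a unique orthogonal operator $W_t$ from $L^2(M)$ onto $L^2(\wt M)$ such that $W_tw^\phi_t=\wt w^\phi_t$ for all $\phi\in\cS(U)$. It satisfies
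\begin{equation}\label{eq:W}
W_tP_{t,s}=\wt P_{t,s}W_s\quad(0<s\le t),\qquad W_tn_t=\wt n_t,\qquad W_tH_t=\wt H_tW_t .
\end{equation}
Indeed, the first identity holds on $\cD_s$, and the second follows from the second part of \eqref{eq:gram}. For the third, \eqref{eq:w} and the antisymmetry of $k_t$ give
\[
\partial_tf_t(\phi,\psi)=-2h_t(w_t^\phi,w_t^\psi).
\]
Thus $W_t$ maps $\cD_t$ onto $\wt\cD_t$ and carries $h_t$ to $\wt h_t$ there. These spaces are dense in $H^1$, so $W_t$ maps $H^1(M)$ onto $H^1(\wt M)$ and carries $h_t$ to $\wt h_t$, which is the claim.

At time $0$, i) gives $\mu_0=\wt\mu_0$ on $U$. Hence $\wt w_0^\phi=\iota_*w_0^\phi$, where $\iota$ is the identity of $U$, seen as a map from a subset of $M$ to a subset of $\wt M$.

In the next two lemmas, $\Psi:O\to\wt O$ is a diffeomorphism between non-empty open subsets of $M^\circ$ and $\wt M^\circ$.

\begin{lemma}\label{lem:transport}
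Let $0\le s<t\le T$. Suppose either that $s>0$ and $W_s=\Psi_*$ on $L^2(O)$, or that $s=0$, $O\subset U$ and $\Psi=\iota|_O$. Suppose that the flow lines of $b$ and $\wt b$ started from $O$ and $\wt O$ at time $s$ stay in the interiors up to time $t$. Then
\[
W_t=\big(\wt R_{t,s}\circ\Psi\circ R_{t,s}^{-1}\big)_*\qquad\text{on }L^2(R_{t,s}O).
\]
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $0<t\leq T$. If $W_t=\Psi_*$ on $L^2(O)$, then $W_t=(\Phi_t)_*$ on $L^2(M)$, for a Riemannian isometry $\Phi_t:(M,g_t)\to(\wt M,\wt g_t)$ which extends $\Psi$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
A distance-preserving bijection $\Phi_t:(M,g_t)\to(\wt M,\wt g_t)$ is a Riemannian isometry, smooth up to the boundary. If such maps are given for $t\in[0,T]$, and $(t,x)\mapsto\Phi_t(x)$ is smooth near one point $(t_0,x_0)$ with $x_0\in M^\circ$, then it is smooth near $\{t_0\}\times M$.
\end{lemma}

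We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O$ be relatively compact in $U$. By Lemmas~\ref{lem:transport} and~\ref{lem:rigid}, $W_t=(\Phi_t)_*$ for an isometry $\Phi_t$ when $t>0$ is small enough, and
\begin{equation}\label{eq:start}
\Phi_t\circ R_{t,0}=\wt R_{t,0}\circ\iota\quad\text{on }O .
\end{equation}

Choose $r>0$ such that each $(M,g_s)$, $s\le T$, contains a non-empty open set $O_s$ at distance at least $r$ from the boundary. Choose $\delta>0$ such that, in both histories, a flow line started at a time $s\le T$ at distance at least $r$ from the boundary stays in the interior until time $s+\delta$. Suppose that $W_s=(\Phi_s)_*$ for some $s>0$. Since $\Phi_s$ is an isometry, $\Phi_s(O_s)$ is at distance at least $r$ from $\partial\wt M$. The same two lemmas show that $W_t=(\Phi_t)_*$ for $s\le t\le\min(s+\delta,T)$, with
\begin{equation}\label{eq:step}
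\Phi_t\circ R_{t,s}=\wt R_{t,s}\circ\Phi_s\quad\text{on }O_s .
\end{equation}
As $\delta$ does not depend on $s$, we obtain isometries $\Phi_t$ for all $t\in(0,T]$, each determined by $W_t$.

By the Arzel\`a--Ascoli theorem, $\Phi_t$ converges uniformly, along some sequence $t\downarrow0$, to a distance-preserving bijection $\Phi_0:(M,g_0)\to(\wt M,\wt g_0)$. Since $O$ was arbitrary in \eqref{eq:start}, $\Phi_0=\iota$ on $U$. By \eqref{eq:start} and \eqref{eq:step}, Lemma~\ref{lem:smooth} applies at every $t_0\in[0,T]$, so $\Phi$ is smooth on $[0,T]\times M$.

The first relation in \eqref{eq:frame} holds because $\Phi_t$ is an isometry. The second is the identity $W_tn_t=\wt n_t$. Given this, the first identity in \eqref{eq:W} says that $\Phi_t(X_t)$ has the transition function of $\wt X$ between positive times. Consequently
\begin{equation}\label{eq:ito}
(\wt\cL_t\zeta)\circ\Phi_t=(\partial_t+\cL_t)(\zeta\circ\Phi_t),\qquad\zeta\in C_c^\infty(\wt M^\circ),
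\end{equation}
which gives the third relation. All three extend to $t=0$ and to the boundary by continuity.

Any change of frame as in ii) satisfies $(\Phi_t)_*w^\phi_t=\wt w^\phi_t$, so $(\Phi_t)_*=W_t$ for $t>0$. This proves uniqueness. The last statement of the theorem follows from uniqueness and Lemma~\ref{lem:laplace}.
\end{proof}

\subsection{The ancestors of a local sample}

We use the following result of Alessandrini and Vessella \cite{AV} (see also \cite{EF}). Consider a solution, in a neighbourhood of $(s_0,x_0)$, of a uniformly parabolic equation with Lipschitz principal coefficients and bounded lower order coefficients. If its restriction to the time $s_0$ vanishes to infinite order at $x_0$, then this restriction vanishes near $x_0$.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $y\in L^2(M)$ be orthogonal to $\cD_t$. Extend the history smoothly to slightly negative times, and set $u_s:=n_s^{-1}P_{t,s}^*y$. For $s<t$, $u$ is a smooth solution of $\partial_su+\cL_su=0$ with Neumann boundary condition. Moreover $\int u_0\,d\phi=\ip y{w_t^\phi}=0$ for $\phi\in\cS(U)$, so $u_0=0$ on $U$. The set of points of $M^\circ$ where $u_0$ vanishes to infinite order is closed in $M^\circ$, and it is open by \cite{AV}. Hence $u_0=0$.

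We now use backward uniqueness \cite{LM}, and recall the argument. Let $S_s$ be the operator associated with the form $e_s(u)=\frac12\int a_s(du,du)\,dx+\|u\|^2$. With primes denoting $-\partial_s$, we have $u'=-Su+r$, where $\|r\|^2\le Ce(u)$. While $u\neq0$, the quotient $Q=e(u)/\|u\|^2\geq1$ satisfies
\[
Q'\le CQ+\frac{2\ip{Su-Qu}{r}-2\|Su-Qu\|^2}{\|u\|^2}\le C_1Q,\qquad(\log\|u\|^2)'\ge-C_1Q .
\]
Thus $u_s\ne0$ for some $s\in(0,t)$ would imply $u_0\neq0$. Hence $u_s=0$ for $s\in(0,t)$, and letting $s\uparrow t$ gives $y=0$. This proves density in $L^2$.

For $0<s<t$ we have $\cD_t=P_{t,s}\cD_s$, so the closure of $\cD_t$ in $H^1$ contains $P_{t,s}L^2(M)$. Let $z\in H^1(M)$. As $s\uparrow t$, $P_{t,s}z$ stays bounded in $H^1$ and tends to $z$ in $L^2$, so it tends to $z$ weakly in $H^1$. A closed subspace is weakly closed, and the result follows.
\end{proof}

\subsection{Evolution of the operators $W_t$}

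\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Take $z\in C_c^\infty(M^\circ)$, $\wt z\in C_c^\infty(\wt M^\circ)$ and $0<r<r'\le T$. By \eqref{eq:W},
\[
\ip{(W_{r'}-W_r)z}{\wt z}=-\ip{W_{r'}(P_{r',r}z-z)}{\wt z}+\ip{\wt P_{r',r}W_rz-W_rz}{\wt z}.
\]
We apply Duhamel's formula to the first term and \eqref{eq:w} to the second. No boundary terms appear, because $z$ and $\wt z$ are supported in the interiors. The right hand side becomes
\[
\int_r^{r'}\Big(\ip{W_{r'}P_{r',\tau}(H_\tau-K_\tau)z}{\wt z}-\ip{\wt P_{\tau,r}W_rz}{(\wt H_\tau+\wt K_\tau)\wt z}\Big)d\tau .
\]
This is $O(r'-r)$. So $r\mapsto W_r$ is weakly continuous on $(0,T]$, and hence strongly continuous, since the $W_r$ are orthogonal. Now divide by $r'-r$ and let $r'\downarrow r$. The terms containing $H_r$ and $\wt H_r$ cancel by \eqref{eq:W}, and we obtain the right derivative
\begin{equation}\label{eq:dW}
\frac{d^+}{dr}\ip{W_rz}{\wt z}=-\ip{W_rK_rz}{\wt z}-\ip{W_rz}{\wt K_r\wt z}.
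\end{equation}

Next take $z\in C_c^\infty(O)$ and set, for $r\in(s,t]$,
\[
z_r:=(R_{r,s})_*z,\qquad\wt z_r:=(\wt R_{r,s})_*\Psi_*z,\qquad\theta(r):=\ip{W_rz_r}{\wt z_r}.
\]
The function $\theta$ is continuous. Since $\partial_rz_r=K_rz_r$ and $\partial_r\wt z_r=\wt K_r\wt z_r$, its right derivative is zero by \eqref{eq:dW}. So $\theta$ is constant.

We have $W_rz\to\Psi_*z$ as $r\downarrow s$. For $s>0$ this is strong continuity. For $s=0$ it follows from $W_rP_{r,0}z=\wt P_{r,0}\iota_*z$. Hence $\theta(t)=\|z\|^2$. Both $W_tz_t$ and $\wt z_t$ have norm $\|z\|$, so they are equal, which proves the lemma.
\end{proof}

\subsection{Extension to the whole habitat}

We need Tataru's theorem \cite{Tataru} in the following semi-global form \cite[Section~3.4]{LL}. Let $u$ be a smooth solution of $(\partial_s^2-\Delta_g+q)u=0$ on $\R\times M^\circ$, with $g$ and $q$ smooth and independent of $s$. If $u$ vanishes on $(-r,r)\times V$ for an open set $V$, then $u(0,\cdot)$ vanishes at all points of $M^\circ$ at distance less than $r$ from $V$.

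\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We drop the index $t$ and add the same constant to $H$ and $\wt H$ to make them positive. Let $d$ be the distance of $(M,g)$. We write $d_V$ and $d_x$ for the distance to a set $V$ and to a point $x$, and also for the operators of multiplication by these functions.

\emph{Step 1.} We claim that, for non-empty open sets $V\subset M^\circ$ and $\wt V\subset\wt M^\circ$,
\begin{equation}\label{eq:eikonal}
WL^2(V)=L^2(\wt V)\quad\Longrightarrow\quad Wd_VW^{-1}=\wt d_{\wt V}.
\end{equation}
As $W$ conjugates $H$ to $\wt H$, it suffices to show that the spectral subspaces of $d_V$ are given by
\[
L^2(\{d_V<r\})=\overline{\operatorname{span}}\,\big\{\cos(s\sqrt H)z:z\in L^2(V),\ |s|<r\big\},\qquad r>0 .
\]
The inclusion $\supset$ is the finite speed of propagation of waves \cite{Sikora}. If $y$ is orthogonal to the right hand side, the wave $\cos(s\sqrt H)y$ vanishes on $(-r,r)\times V$. Mollifying in $s$ at scale $\varepsilon$ gives a smooth wave which vanishes on $(-r+\varepsilon,r-\varepsilon)\times V$. We apply Tataru's theorem and let $\varepsilon\to0$ to find $y=0$ on $\{d_V<r\}$. This proves the claim.

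\emph{Step 2.} Let $E$ be the set of $x\in M$ such that $Wd_xW^{-1}=\wt d_{\wt x}$ for some $\wt x\in\wt M$. This point is unique, and we call it $\Phi(x)$. Since $\|d_x-d_y\|_\infty=d(x,y)$, the map $\Phi$ preserves distances and $E$ is closed. Applying \eqref{eq:eikonal} to $V$ and $\Psi(V)$, with $V$ shrinking to a point of $O$, we see that $O\subset E$ and $\Phi=\Psi$ on $O$.

The local Weyl law \cite{BG} states that, for continuous $F$,
\[
(4\pi s)^{\dim M/2}\operatorname{Tr}(Fe^{-sH})\longrightarrow\int_MF\,d\vol_g\qquad\text{as }s\downarrow0 .
\]
Taking for $F$ a function of $d_x$, with $x\in E$, shows that balls of equal radii around $x$ and $\Phi(x)$ have equal volumes. Small balls centred on the boundary have asymptotically half the Euclidean volume. Hence $x\in M^\circ$ if and only if $\Phi(x)\in\wt M^\circ$.

\emph{Step 3.} Let $E_0$ be the interior of $E\cap M^\circ$, and let $x\in E_0$. Let $r$ be such that the balls of radius $r$ around $x$ and $\Phi(x)$ are normal geodesic balls, relatively compact in the interiors. We show that every $y$ with $0<\ell:=d(x,y)<r$ belongs to $E$.

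Choose $x'\in E$ on the geodesic from $x$ to $y$, with $0<\varepsilon:=d(x,x')<\ell$. For $\eta>0$, set
\[
V_\eta:=\{d_{x'}<\ell-\varepsilon+\eta\}\cap\{d_x>\ell-\eta\},
\]
and define $\wt V_\eta$ in the same way from $\Phi(x')$ and $\Phi(x)$. The indicator of $V_\eta$ is a product of spectral projections of $d_{x'}$ and $d_x$, so $WL^2(V_\eta)=L^2(\wt V_\eta)$. Since $y\in V_\eta$, both open sets are non-empty.

If $d_{x'}(p)\le\ell-\varepsilon$ and $d_x(p)\ge\ell$, then $d(x,p)=\ell=d(x,x')+d(x',p)$. So $p$ is the point at distance $\ell$ on the radial geodesic from $x$ through $x'$. By compactness, $V_\eta$ shrinks to $y$ as $\eta\downarrow0$. For the same reason, $\wt V_\eta$ shrinks to a single interior point $\wt y$. Taking uniform limits in \eqref{eq:eikonal} gives $Wd_yW^{-1}=\wt d_{\wt y}$, so $y\in E$.

\emph{Step 4.} Suppose that $x_j\in E_0$ converges to $x\in M^\circ$. Then $x\in E$ and $\Phi(x_j)\to\Phi(x)\in\wt M^\circ$, so Step 3 applies to the $x_j$ with a common radius. Hence $x\in E_0$. By connectedness $E_0=M^\circ$, and so $E=M$. Exchanging the two manifolds shows that $\Phi$ is onto. By Lemma~\ref{lem:smooth}, it is a Riemannian isometry.

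The functions $d_x$ separate points, so by the Stone--Weierstrass theorem $\Phi_*^{-1}W$ commutes with multiplication by every continuous function. It is therefore a multiplication operator. Its multiplier has modulus one, and is positive because $Wn=\wt n$. Thus $W=\Phi_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Being a homeomorphism, $\Phi_t$ maps interior onto interior, where it is a smooth isometry by the Myers--Steenrod theorem. On a normal ball around $x\in M^\circ$,
\[
\Phi_t\big(\exp_x^{g_t}\xi\big)=\exp^{\wt g_t}_{\Phi_t(x)}\big(d\Phi_t(x)\xi\big).
\]
Joint smoothness near $(t_0,x)$ thus spreads to a ball around $x$ whose radius is locally bounded below. By connectedness, it holds near $\{t_0\}\times M^\circ$.

Near the boundaries we use boundary normal coordinates $(y,\ell)$, where $y$ is the nearest boundary point and $\ell$ the distance to it. These depend smoothly on $t$, and in them $\Phi_t(y,\ell)=(F_t(y),\ell)$ for some map $F_t$. This map can be read on a level $\ell=\ell_0>0$, which is a compact subset of the interior. Both smoothness statements therefore extend to the boundary.
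\end{proof}

\section{Isotropic dispersal in the plane}\label{app:plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Theorem~\ref{thm:main} gives diffeomorphisms $\Phi_t:M_t\to\wt M_t$, smooth in $(t,x)$, which carry one population to the other and satisfy \eqref{eq:ito} for the generators \eqref{eq:iso}. Moreover $\Phi_0$ is the identity on $U$. It suffices to show that every $\Phi_t$ is the identity.

Identify $\R^2$ with $\mathbb C$. Both covariances are scalar, so $\Phi_t$ is conformal. It preserves orientation, by continuity from $t=0$, and is therefore holomorphic in $M_t^\circ$. In particular $\Phi_0$ is the identity on $M_0$. With primes now denoting complex derivatives, we have
\[
\wt\sigma^2\circ\Phi=\sigma^2|\Phi'|^2,\qquad\wt\cN\circ\Phi=\cN\,|\Phi'|^{-2}.
\]
Let $B=\frac{\sigma^2}2\nabla\log(\cN^\alpha\sigma^{2\beta})$ be the drift, seen as a complex number. For real $F$ we have $\nabla(F\circ\Phi)=\overline{\Phi'}\,(\nabla F)\circ\Phi$, and $\nabla\log|\Phi'|=\overline{\Phi''/\Phi'}$. It follows that
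\[
\wt B\circ\Phi=\Phi'\Big(B+(\beta-\alpha)\,\sigma^2\,\overline{\Phi''/\Phi'}\Big).
\]
On the other hand, $\Phi$ is harmonic, so \eqref{eq:ito} gives $\wt B\circ\Phi=\Phi'B+\partial_t\Phi$. The holomorphic functions $p:=\partial_t\Phi/\Phi'$ and $q:=\Phi''/\Phi'$ thus satisfy
\begin{equation}\label{eq:pq}
p=(\beta-\alpha)\,\sigma^2\,\overline q .
\end{equation}
The product $pq=(\beta-\alpha)\sigma^2|q|^2$ is holomorphic and real, so it depends only on $t$. This has two consequences. First, $|p|^2/\sigma^2=(\beta-\alpha)pq$ depends only on $t$. Second,
\[
\partial_tq=\Big(\frac{\partial_t\Phi'}{\Phi'}\Big)'=(p'+pq)'=p''.
\]

Suppose that $\Phi_s$ is the identity. Take $\delta>0$ and a closed disc $D$, with centre $x_0$, which is contained in $M_t^\circ$ for $s\le t\le s+\delta$. For such $t$, Cauchy's estimate, the first consequence and \eqref{eq:pq} give
\[
|\partial_tq(t,x_0)|\le C_1\sup_D|p(t,\cdot)|\le C_2|p(t,x_0)|\le C_3|q(t,x_0)| .
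\]
Since $q(s,x_0)=0$, Gronwall's lemma shows that $q(t,x_0)=0$, and hence $p(t,\cdot)=0$ on $D$, for $s\le t\le s+\delta$. So $\Phi_t$ is the identity on $D$, and then on $M_t$ by analytic continuation. The set of times at which $\Phi_t$ is the identity is closed and contains $0$, so it is $[0,\infty)$.
\end{proof}

\section{Measurable landscapes}\label{app:rough}

In the next three lemmas, $\sigma$ and $\wt\sigma$ are measurable functions on $\R^2$, bounded above and below by positive constants. We set $A:=-\frac12\nabla\cdot(\sigma^2\nabla)$ on $L^2(\R^2)$, and define $\wt A$ similarly.

\begin{lemma}\label{lem:blowup}
Let $V\subset\R^2$ be open. Suppose that $\|e^{-tA}\phi\|\le C\|e^{-t\wt A}\phi\|$ for all $\phi\in L^2(V)$ and all $t$ in a sequence decreasing to $0$, with $C$ fixed. Then $\sigma\ge\wt\sigma$ almost everywhere on $V$.
\end{lemma}

\begin{lemma}\label{lem:calderon}
Suppose that $\sigma=\wt\sigma$ almost everywhere on $U$. Suppose also that, for one $t>0$ and some positive bounded measurable functions $c$ and $\wt c$,
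\begin{equation}\label{eq:onetime}
\ip{c\,e^{-tA}\phi}{e^{-tA}\psi}=\ip{\wt c\,e^{-t\wt A}\phi}{e^{-t\wt A}\psi},\qquad\phi,\psi\in L^2(U).
\end{equation}
Then $\sigma=\wt\sigma$ almost everywhere on $\R^2$.
\end{lemma}

\begin{lemma}\label{lem:roughdense}
For every $t>0$, $e^{-tA}L^2(U)$ is dense in $L^2(\R^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By passing to a common refinement, we may assume that the times $t_k$ are the same in both histories. Let $A_k$ and $\wt A_k$ be the operators associated with $\sigma_k$ and $\wt\sigma_k$. We identify $\phi$ with its density. By Lemma~\ref{lem:laplace}, the separability of $L^2(U)$ and the boundedness of $1/\cN(t,\cdot)$ and $1/\wt\cN(t,\cdot)$, there is a null set of times outside which
\begin{equation}\label{eq:roughdata}
\int_{\R^2}\frac{v^\phi_tv^\psi_t}{\cN(t,x)}\,dx=\int_{\R^2}\frac{\wt v^\phi_t\,\wt v^\psi_t}{\wt\cN(t,x)}\,dx\qquad\text{for all }\phi,\psi\in L^2(U).
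\end{equation}
We only consider such times below.

For $t<t_1$, \eqref{eq:roughdata} and \eqref{eq:contrast} show that $\|e^{-tA_0}\phi\|^2/\|e^{-t\wt A_0}\phi\|^2$ is within a constant factor of $\cN(t,0)/\wt\cN(t,0)$, uniformly in $t$ and in non-zero $\phi\in L^2(U)$. For one fixed $\phi$, the first ratio tends to $1$ as $t\downarrow0$. Both ratios are therefore bounded above and below for small $t$, uniformly in $\phi$. Applying Lemma~\ref{lem:blowup} in both directions gives $\sigma_0=\wt\sigma_0$ almost everywhere on $U$. Lemma~\ref{lem:calderon} extends this to $\R^2$.

Each $e^{-sA_k}$ is injective and self-adjoint, so it has dense range. By Lemma~\ref{lem:roughdense}, $\{v_t^\phi:\phi\in L^2(U)\}$ is then dense in $L^2(\R^2)$ for every $t>0$.

Let $k\geq1$ and suppose that $\sigma_j=\wt\sigma_j$ for $j<k$. Then $v^\phi_{t_k}=\wt v^\phi_{t_k}$. By density, for $t\in(t_k,t_{k+1})$, \eqref{eq:roughdata} holds for solutions started at time $t_k$ from arbitrary elements of $L^2(\R^2)$. The comparison above, with $V=\R^2$ in Lemma~\ref{lem:blowup}, gives $\sigma_k=\wt\sigma_k$. By induction $\sigma=\wt\sigma$, and so $v_t^\phi=\wt v_t^\phi$ for all $t$. Finally, \eqref{eq:roughdata} and density give $\cN(t,\cdot)=\wt\cN(t,\cdot)$ almost everywhere.
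\end{proof}

\subsection{Dispersal inside the sampled region}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Let $x_0\in V$ be a Lebesgue point of $\sigma^2$ and of $\wt\sigma^2$. The change of variables $x=x_0+\sqrt t\,y$ turns $tA$ into the operator $A^{(t)}$ with coefficient $\sigma^2(x_0+\sqrt t\,y)$. These coefficients are uniformly bounded and converge locally in measure to $\sigma^2(x_0)$. Set $A^{(0)}=-\frac12\sigma^2(x_0)\Delta$ and $u_t=(1+A^{(t)})^{-1}\phi$ for $t\geq0$. Testing the equations against $u_t-u_0$ gives
\[
\|u_t-u_0\|_{H^1}\le C_1\big\|\big(\sigma^2(x_0+\sqrt t\,\cdot)-\sigma^2(x_0)\big)\nabla u_0\big\|\longrightarrow0 .
\]
Hence $e^{-A^{(t)}}\to e^{-A^{(0)}}$ strongly, and the same holds for $\wt A$. We obtain
\[
\|e^{\sigma^2(x_0)\Delta/2}\phi\|\le C\|e^{\wt\sigma^2(x_0)\Delta/2}\phi\|
\]
for compactly supported $\phi$, and then for all $\phi\in L^2(\R^2)$. Comparing the two Fourier multipliers at high frequencies yields $\sigma(x_0)\ge\wt\sigma(x_0)$.
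\end{proof}

\subsection{Dispersal outside the sampled region}

Choose the origin and $r>0$ so that $D_{3r}\subset U$, where $D_r$ is the open disc of radius $r$ around $0$. Finite speed of propagation holds for measurable coefficients \cite{Sikora}. So there is $\varepsilon>0$ such that $\cos(s\sqrt A)\phi$ is supported in $D_{5r/2}$ for $\phi\in L^2(D_{2r})$ and $|s|<\varepsilon$. We also note two facts, for $t>0$:
\begin{enumerate}
\item[(a)] $s\mapsto e^{-tA}\cos(s\sqrt A)$ extends to an entire function with values in bounded operators;
\item[(b)] for $F\in C_c^\infty(\R)$, we have $F(A)=\int_\R m(s)\,e^{-tA}\cos(s\sqrt A)\,ds$, with $m$ integrable and independent of $A$.
\end{enumerate}
The second is Fourier inversion for the even function $\xi\mapsto e^{t\xi^2}F(\xi^2)$.

The theorem of Astala and P\"aiv\"arinta \cite{AP} states that a measurable function $\gamma$ on a disc $D$, bounded above and below by positive constants, is determined almost everywhere by its Dirichlet-to-Neumann map. Equivalently, it is determined by the numbers
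\[
\min\Big\{\int_D\gamma|\nabla u|^2:u\in H^1(D),\ u|_{\partial D}=h\Big\},\qquad h\in H^{1/2}(\partial D).
\]

\begin{proof}[Proof of Lemma~\ref{lem:calderon}]
For $\phi\in C_c^\infty(D_{2r})$ and $|s|<\varepsilon$, the wave $\cos(s\sqrt A)\phi$ is supported where $\sigma=\wt\sigma$. It thus solves the wave equation for $\wt A$ as well, and equals $\cos(s\sqrt{\wt A})\phi$. This extends to $\phi\in L^2(D_{2r})$. We insert $\cos(s\sqrt A)\phi$ and $\cos(s'\sqrt A)\psi$ in \eqref{eq:onetime}, extend the resulting identity to all $s,s'\in\R$ by (a), and integrate as in (b). This gives
\[
\ip{c\,F_1(A)\phi}{F_2(A)\psi}=\ip{\wt c\,F_1(\wt A)\phi}{F_2(\wt A)\psi},\qquad\phi,\psi\in L^2(D_{2r}),
\]
for $F_1,F_2\in C_c^\infty(\R)$, and then for all smooth bounded functions on $[0,\infty)$ by dominated convergence. Taking $F_1=F_2=1$ shows that $c=\wt c$ on $D_{2r}$. Taking only $F_2=1$, we deduce that, for $\lambda>0$,
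\begin{equation}\label{eq:resolvent}
(\lambda+A)^{-1}\phi=(\lambda+\wt A)^{-1}\phi\quad\text{on }D_{2r}.
\end{equation}
By mollification, this also holds for $\phi\in H^{-1}(\R^2)$ supported in $\overline{D_r}$.

Let $\Omega:=\R^2\setminus\overline{D_r}$. For $h\in H^{1/2}(\partial D_r)$, set
\[
\mathcal E_\lambda(h):=\min\Big\{\int_\Omega\tfrac12\sigma^2|\nabla u|^2+\lambda u^2:u\in H^1(\Omega),\ u|_{\partial D_r}=h\Big\}.
\]
Extend the minimiser to some $u\in H^1(\R^2)$. Then $\phi:=(\lambda+A)u\in H^{-1}(\R^2)$ is supported in $\overline{D_r}$. By \eqref{eq:resolvent}, $\wt u:=(\lambda+\wt A)^{-1}\phi$ equals $u$ on $D_{2r}$. It has trace $h$ and solves $(\lambda+\wt A)\wt u=0$ in $\Omega$, so it is the minimiser for $\wt{\mathcal E}_\lambda(h)$. The energies of $u$ and $\wt u$ over $\R^2$ are $\ip\phi u$ and $\ip\phi{\wt u}$, which are equal. Their energies over $D_r$ are also equal. Hence $\mathcal E_\lambda(h)=\wt{\mathcal E}_\lambda(h)$.

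Now $\inf_{\lambda>0}\mathcal E_\lambda(h)$ is the infimum of $\frac12\int_\Omega\sigma^2|\nabla u|^2$ over the $u\in H^1(\Omega)$ with trace $h$ and bounded support. The inversion $I(x)=r^2x/|x|^2$ fixes $\partial D_r$. It maps these functions onto the elements of $H^1(D_r)$ with trace $h$ which vanish near $0$. By conformal invariance it preserves the energy, provided $\sigma^2$ is replaced by $\sigma^2\circ I$. A point has zero capacity in the plane, so the constraint near $0$ does not change the infimum. Thus $\sigma^2\circ I$ and $\wt\sigma^2\circ I$ have the same Dirichlet-to-Neumann map on $D_r$, and \cite{AP} gives $\sigma=\wt\sigma$ almost everywhere on $\Omega$.
\end{proof}

\subsection{The ancestors of a local sample}

We use unique continuation in the plane \cite{Al}: for $\lambda\in\R$, an $H^1$ weak solution of $-\frac12\nabla\cdot(\sigma^2\nabla u)=\lambda u$ in a disc which vanishes on a non-empty open set is zero. This requires no regularity of $\sigma$.

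\begin{proof}[Proof of Lemma~\ref{lem:roughdense}]
Let $y$ be orthogonal to $e^{-tA}L^2(U)$. Then $\ip y{e^{-tA}\cos(s\sqrt A)\phi}=0$ for $\phi\in L^2(D_{2r})$ and $|s|<\varepsilon$. By (a) and (b),
\begin{equation}\label{eq:vanish}
F(A)y=0\text{ on }D_{2r},\qquad F\in C_c^\infty(\R).
\end{equation}

Fix $R>2r$. By Nash's bound on the heat kernel \cite{Nash}, $\mathbf 1_{D_{2R}}e^{-A/2}$ is a Hilbert--Schmidt operator. Hence so are $\mathbf 1_{D_{2R}}e^{-A}$ and $\mathbf 1_{D_{2R}}Ae^{-A}$. Caccioppoli's inequality
\[
\|u\|_{H^1(D_R)}\le C\big(\|u\|_{L^2(D_{2R})}+\|Au\|_{L^2(D_{2R})}\big)
\]
then shows that $e^{-A}$ is Hilbert--Schmidt from $L^2(\R^2)$ to $H^1(D_R)$.

Let $\pi$ be the spectral measure of $y$, so that $F\mapsto F(A)y$ is an isometry from $L^2(\pi)$ into $L^2(\R^2)$. Its composition with the previous operator is Hilbert--Schmidt, and therefore has a kernel $\lambda\mapsto u_\lambda$ in $L^2(\pi;H^1(D_R))$:
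\[
\big(e^{-A}F(A)y\big)\big|_{D_R}=\int F(\lambda)\,u_\lambda\,\pi(d\lambda),\qquad F\in L^2(\pi).
\]
Applying this to $F\in C_c^\infty(\R)$ and to $\lambda F(\lambda)$, we find
\[
\int F(\lambda)\Big(\int_{D_R}\tfrac12\sigma^2\nabla u_\lambda\cdot\nabla\zeta-\lambda u_\lambda\zeta\Big)\pi(d\lambda)=0,\qquad\zeta\in H^1_0(D_R).
\]
Letting $\zeta$ range over a countable dense set, we see that $u_\lambda$ is a weak solution of $Au_\lambda=\lambda u_\lambda$ in $D_R$ for $\pi$-almost every $\lambda$. In the same way, \eqref{eq:vanish} shows that $u_\lambda=0$ on $D_{2r}$. By unique continuation, $u_\lambda=0$ for $\pi$-almost every $\lambda$. Taking $F=1$ gives $e^{-A}y=0$ on $D_R$. Since $R$ is arbitrary, $y=0$.
\end{proof}

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
By \eqref{eq:gram} and Lemma~\ref{lem:dense}, the infimum equals
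\[
\inf\{\|w\|^2:w\in L^2(M),\ \ip w{n_t}=1\}=\|n_t\|^{-2}=1/\mu_t(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
In each case we choose diffeomorphisms $\Phi_t$ of $M$ with $\Phi_0$ the identity, define the second history by \eqref{eq:frame}, and apply Theorem~\ref{thm:main}. For i), take $\Phi_t=R_{t,0}^{-1}$, which satisfies $\partial_t\Phi_t+d\Phi_t\,b_t=0$.

For ii) we follow Moser \cite{Moser}. Let $m_t=\mu_t/\mu_t(M)$, and let $\chi_t$ solve the Neumann problem $\dv_{m_t}(a_0\,d\chi_t)=-\partial_tm_t/m_t$. The vector field $a_0\,d\chi_t$ is tangent to the boundary, and its flow $\Gamma_t$ carries $m_0$ to $m_t$. Construct $\wt\Gamma_t$ in the same way from $\wt\mu$, and take $\Phi_t=\wt\Gamma_t\circ\Gamma_t^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ancient}]
Set $x':=\Phi_s^{-1}(\wt x)$. We have $\wt\rho^\phi_t\circ\Phi_t=\rho^\phi_t$, and $\Phi_t(X_t)$ is a lineage of the second history. Hence $\wt f_t(\phi;s,\wt x)=f_t(\phi;s,x')$, which proves one direction.

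Conversely, equality at $t=s$ means that the functional $w\mapsto w(x)/n_s(x)-w(x')/n_s(x')$ vanishes on $\cD_s=P_{s,r}\cD_r$, for $0<r<s$. By Lemma~\ref{lem:dense}, it vanishes on $P_{s,r}L^2(M)$. For $z\in C_c^\infty(M^\circ)$, Duhamel's formula shows that $P_{s,r}z\to z$ uniformly as $r\uparrow s$. So the functional vanishes on $C_c^\infty(M^\circ)$, and $x=x'$.
\end{proof}

\end{document}
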